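\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{K\"ahler--Finsler rigidity of the Kobayashi metric\\ of balanced domains via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and elementary proof of a theorem of X.~Ge: the Hermitian ellipsoids are the only bounded balanced pseudoconvex domains whose Kobayashi metric is smooth, strongly pseudoconvex and K\"ahler--Finsler near the origin. A linear fractional map and the Schwarz lemma determine the first fiber derivatives of the metric along radial discs near the origin. One differentiation of the K\"ahler--Finsler equation then finishes the proof. We use no Lempert theory, no Monge--Amp\`ere exhaustions and no structure theory of K\"ahler--Finsler metrics.
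\end{abstract}

\section{Introduction and main results}

The K\"ahler condition can be extended to complex Finsler metrics in several ways. In terms of the horizontal coefficients of the Chern--Finsler connection, the classical ones are \cite{AP}:
\begin{itemize}
\item strongly K\"ahler--Finsler: $\Gamma^i_{j;k}=\Gamma^i_{k;j}$;
\item K\"ahler--Finsler: $\Gamma^i_{j;k}v^j=\Gamma^i_{k;j}v^j$;
\item weakly K\"ahler--Finsler: $G_i\Gamma^i_{j;k}v^j=G_i\Gamma^i_{k;j}v^j$.
\end{itemize}
The first two are equivalent by B.~Chen and Y.~Shen \cite{CS}. The third holds for the Kobayashi metric $F_K$ of any smooth bounded strongly convex domain \cite{Lem,AP}, so it is natural to ask when $F_K$ satisfies the second. For balanced domains, X.~Ge gave the following answer \cite[Theorem 1.4]{Ge}.

\begin{theorem}[cf. Theorem \ref{rigidity}]\label{main}
For a bounded balanced pseudoconvex domain $D\subset\mathbb C^n$, $n\geq2$, the following are equivalent:
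\begin{itemize}
\item[(a)] over some neighborhood of $0$, $F_K$ is a smooth strongly pseudoconvex K\"ahler--Finsler metric;
\item[(b)] $D$ is a Hermitian ellipsoid, that is, the image of $\mathbb B^n$ under a complex linear isomorphism.
\end{itemize}
\end{theorem}

Ge's proof starts from a smooth family of stationary extremal discs with moving center. This family comes from Lempert's theory \cite{Lem} when $D$ is strongly convex, and in general from the work of M.-Y.~Pang \cite{Pang} and of G.~Patrizio and A.~Spiro \cite{PS} on Monge--Amp\`ere exhaustions. A Fourier analysis of its first and second variations gives the second order expansion of $F_K^2$ at $0$, to which a criterion from \cite{Ge2} is applied.

There has been further progress since. J.~Li, L.~Li and C.~Qiu \cite{LLQ} showed that K\"ahler--Finsler metrics of nonzero constant radial curvature are Hermitian. They deduced rigidity for smooth strongly convex domains, and for smooth strongly pseudoconvex domains on which $F_K$ is K\"ahler--Finsler near the boundary. X.~Ge and X.~Zhou \cite{GZ} and J.~Li and C.~Qiu \cite{LQ} proved that K\"ahler--Finsler metrics are Berwald, and obtained rigidity for nonzero constant holomorphic curvature. It is also shown in \cite{GZ} that a Kobayashi metric which is K\"ahler--Berwald on the whole manifold is K\"ahler. In Theorem \ref{main}, however, $D$ need not be convex and the hypothesis is made only near $0$. To apply the curvature theorems, one must first obtain the curvature of $F_K$ there.

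Our purpose is to prove Theorem \ref{main} without any of these results. The main observation is the following. For $u\in\partial D$ and small $t$, an explicit linear fractional map sends $tu$ to $0$, and sends $D$ into a slightly larger balanced pseudoconvex domain which still has $u$ on its boundary. The Schwarz lemma at the center of the larger domain then bounds $F_K(tu;\cdot)$ from below, with equality at $u$. This replaces both the construction of the family of extremal discs and its two variations. What remains is a few lines of calculation with Euler's identities in a single fiber.

\begin{remark}
The identity \eqref{contract} and the tensor in \eqref{C} both appear in \cite{Ge}; our contribution is the way they are reached. First derivatives of $F_K^2$ are read off from a touching lower bound in \cite[Lemma 4.1]{LLQ}. There the bound comes from a holomorphic retraction, which is not given in our setting. Comparison with a larger domain touching along the boundary of a disc is a familiar device in Lempert theory. The other result of \cite{Ge}, on K\"ahler bases, is independent of Theorem \ref{main} and is not treated here.
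\end{remark}

Section \ref{sec-finsler} fixes the notation and writes out the K\"ahler--Finsler equation. Section \ref{sec-rigidity} contains the proof.

\section{Complex Finsler geometry}\label{sec-finsler}

We only need metrics over an open set $U\subset\mathbb C^n$.

\begin{definition}[\cite{AP}]
A function $F:U\times\mathbb C^n\to[0,\infty)$ is a smooth strongly pseudoconvex complex Finsler metric if $G:=F^2$ satisfies:

(1) $G(z;\lambda v)=|\lambda|^2G(z;v)$ for all $\lambda\in\mathbb C$;

(2) $G$ is smooth on $\{v\neq0\}$, and $(\partial^2G/\partial v^i\partial\bar v^j)$ is positive definite there.
\end{definition}

Repeated indices are summed, and $\dot\partial_i=\partial/\partial v^i$, $\dot\partial_{\bar i}=\partial/\partial\bar v^i$. Subscripts of $G$ denote derivatives in $v$ before a semicolon and in $z$ after it. The inverse of $(G_{i\bar j})$ is $(G^{\bar ji})$.

If $f(\lambda v)=\lambda^a\bar\lambda^bf(v)$ for $\lambda\neq0$, then Euler's identities read $v^i\dot\partial_if=af$ and $\bar v^i\dot\partial_{\bar i}f=bf$. In particular,
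\begin{equation}\label{euler}
G_iv^i=G,\quad G^{\bar ri}G_{\bar r}=v^i,\quad G_{\bar r\bar l}\bar v^l=0,\quad
G_{ik\bar s}v^i=0,\quad G_{ik\bar s}\bar v^s=G_{ik}.
\end{equation}

The connection coefficients are $\Gamma^i_{;k}=G^{\bar ri}G_{\bar r;k}$ and $\Gamma^i_{j;k}=\dot\partial_j\Gamma^i_{;k}$. Applying $\dot\partial_j$ to $G_{i\bar s}\Gamma^i_{;k}=G_{\bar s;k}$ gives
\[
G_{i\bar s}\Gamma^i_{j;k}=G_{j\bar s;k}-G_{ij\bar s}\Gamma^i_{;k}.
\]
Hence, after lowering the index $i$, the K\"ahler--Finsler condition becomes
\begin{equation}\label{KF}
G_{k\bar s;j}v^j-G_{\bar s;k}=G_{ik\bar s}\,G^{\bar ri}\,G_{\bar r;j}v^j.
\end{equation}

\section{Rigidity of the Kobayashi metric}\label{sec-rigidity}

Throughout, $D\subset\mathbb C^n$ is a bounded pseudoconvex domain which is balanced, meaning that $\lambda D\subset D$ for $|\lambda|\leq1$. Thus $D=\{\mu<1\}$, where $\mu$ is the Minkowski functional. We quote one textbook fact: a balanced domain is pseudoconvex if and only if $\log\mu$ is plurisubharmonic (see \cite{JP}). With $\mathbb D$ the unit disc, put
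\[
G(z;v)=F_K(z;v)^2=\inf\{\lambda^{-2}:\ \lambda>0,\ f\in\mathcal O(\mathbb D,D),\ f(0)=z,\ f'(0)=\lambda v\}
\]
and $g(v)=G(0;v)$. Subscripts of $g$ and $g^2$ also denote derivatives.

\subsection{The metric along radial discs}

We use the classical Schwarz lemma in the following form.

\begin{lemma}\label{schwarz}
Let $h\geq0$ be plurisubharmonic on $\mathbb C^n$, with $h(\lambda z)=|\lambda|^2h(z)$ for $\lambda\in\mathbb C$. If $\Phi:D\to\mathbb C^n$ is holomorphic, $\Phi(a)=0$ and $h\circ\Phi\leq1$, then $G(a;v)\geq h(\Phi'(a)v)$ for all $v$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal O(\mathbb D,D)$ satisfy $f(0)=a$ and $f'(0)=\lambda v$. Then $\psi(\zeta)=\Phi(f(\zeta))/\zeta$ is holomorphic on $\mathbb D$, and the subharmonic function $h\circ\psi$ is at most $r^{-2}$ on $|\zeta|=r$. Letting $r\to1$ gives $\lambda^2h(\Phi'(a)v)=h(\psi(0))\leq1$.
\end{proof}

The choice $h=\mu^2$, $\Phi=\mathrm{id}$, together with the discs $\zeta\mapsto\zeta v/\mu(v)$, gives the formula of Barth and Suzuki \cite{Barth,Suzuki}:
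\begin{equation}\label{center}
g=\mu^2,\qquad D=\{g<1\}.
\end{equation}
The next lemma moves this argument away from the origin.

\begin{lemma}\label{radial}
Suppose that $F_K$ is smooth and strongly pseudoconvex near $0$, and let $g(u)=1$. Then, for all sufficiently small real $t$,
\begin{equation}\label{key}
G_{\bar s}(tu;u)=\frac{g_{\bar s}(u)}{(1-t^2)^2}.
\end{equation}
\end{lemma}

\begin{proof}
The claim is invariant under linear changes of coordinates. Since $g_i(u)u^i=1$, we may assume that $u=(1,0,\dots,0)$ and $g_i(u)=\delta_{i1}$. Write $z=(z^1,z')$ and set
\[
h(z)=g(z)-c|z'|^2,\qquad \Phi_t(z)=\frac{z-tu}{1-tz^1}.
\]
The matrix $(g_{i\bar j})$ is positive definite and homogeneous of degree $0$, so we can fix $c>0$ such that $(h_{i\bar j})$ is positive definite on $\mathbb C^n\setminus\{0\}$. Then $h=h_{i\bar j}z^i\bar z^j\geq0=h(0)$, and $h$ is continuous and plurisubharmonic on $\mathbb C^n$. For small $t$, the map $\Phi_t$ is holomorphic near $\overline D$. We claim that $h\circ\Phi_t\leq1$ on $D$ for small $t$.

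Put $q(z)=g(z)-|z^1|^2$. Both $q$ and $dq$ vanish at $u$, and hence, by homogeneity, on the punctured axis $\{z'=0,\ z^1\neq0\}$. Differentiating along the axis, we see that $\partial q/\partial z^1$ and its differential vanish there too. By Taylor's formula, $q$ and $\partial q/\partial z^1$ are therefore $O(|z'|^2)$ on the compact set
\[
\{z-tu:\ z\in\partial D,\ |t|\leq\tfrac12\}\subset\mathbb C^n\setminus\{0\}.
\]
By the mean value theorem in $t$, there is a constant $C$ such that
\[
|q(z-tu)-(1-t^2)q(z)|\leq C|t|\,|z'|^2,\qquad z\in\partial D,\ |t|\leq\tfrac12.
\]
Now $|z^1-t|^2-|1-tz^1|^2=(1-t^2)(|z^1|^2-1)$, and $|z^1|^2-1=-q(z)$ on $\partial D=\{g=1\}$. So for $z\in\partial D$ and small $t$,
\[
h(z-tu)-|1-tz^1|^2=q(z-tu)-(1-t^2)q(z)-c|z'|^2\leq(C|t|-c)|z'|^2\leq0.
\]
This says that $h\circ\Phi_t\leq1$ on $\partial D$, and the claim follows from the maximum principle.

Since $\Phi_t(tu)=0$ and $\Phi_t'(tu)=(1-t^2)^{-1}\mathrm{id}$, Lemma \ref{schwarz} gives
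\[
G(tu;v)\geq\frac{h(v)}{(1-t^2)^2},\qquad v\in\mathbb C^n.
\]
At $v=u$ equality holds, as the disc $\zeta\mapsto\frac{\zeta+t}{1+t\zeta}\,u$ shows. Hence the two sides have the same first derivatives in $v$ at $u$. As $dh(u)=dg(u)$, this is \eqref{key}.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{rigidity}
The metric $F_K$ is smooth, strongly pseudoconvex and K\"ahler--Finsler near $0$ if and only if $D$ is a Hermitian ellipsoid.
\end{theorem}

\begin{proof}
The Kobayashi metric of $\mathbb B^n$ is the K\"ahler metric with potential $-\log(1-|z|^2)$, so sufficiency follows from biholomorphic invariance. We prove necessity.

\medskip
\textbf{Step 1.} The second order term at the origin.
The rotations $z\mapsto\lambda z$, $|\lambda|=1$, preserve $D$, so $G(\lambda z;v)=G(\lambda z;\lambda v)=G(z;v)$. The Taylor expansion in $z$ therefore has the form
\begin{equation}\label{taylor}
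G(z;v)=g(v)+T_{k\bar l}(v)z^k\bar z^l+O(|z|^3),\qquad T_{k\bar l}(v):=G_{;k\bar l}(0;v),
\end{equation}
and by smoothness it can be differentiated in $v\neq0$. The matrix $(T_{k\bar l})$ is Hermitian and has the same homogeneity as $g$. Comparing the coefficients of $t^2$ in \eqref{key} gives
\[
v^k\bar v^l\,\dot\partial_{\bar s}T_{k\bar l}=2gg_{\bar s}
\]
on $\{g=1\}$, and so for all $v\neq0$ by homogeneity. Contraction with $\bar v^s$ yields $T_{k\bar l}v^k\bar v^l=2g^2$. Applying $\dot\partial_{\bar s}$ to the latter identity and subtracting the former, we obtain
\begin{equation}\label{contract}
T_{k\bar s}v^k=2gg_{\bar s}=(g^2)_{\bar s}.
\end{equation}

\medskip
\textbf{Step 2.} The K\"ahler--Finsler equation.
Apply $\partial/\partial\bar z^l$ to \eqref{KF} at $z=0$. Since $G_{\bar r;j}(0;v)=0$ by \eqref{taylor}, the result is
\[
\dot\partial_{\bar s}\bigl(v^j\dot\partial_kT_{j\bar l}-T_{k\bar l}\bigr)
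=g_{ik\bar s}\,g^{\bar ri}\,\dot\partial_{\bar r}\bigl(T_{j\bar l}v^j\bigr).
\]
By \eqref{contract}, the bracket on the left equals
\[
E_{k\bar l}:=(g^2)_{k\bar l}-2T_{k\bar l},
\]
and the last factor on the right is $2g_{\bar r}g_{\bar l}+2gg_{\bar r\bar l}$. As $g_{ik\bar s}g^{\bar ri}g_{\bar r}=g_{ik\bar s}v^i=0$, we get
\begin{equation}\label{E}
\dot\partial_{\bar s}E_{k\bar l}=2g\,g_{ik\bar s}\,g^{\bar ri}g_{\bar r\bar l}.
\end{equation}

Euler's identity and the conjugate of \eqref{contract} give $E_{k\bar l}\bar v^l=2(g^2)_k-2(g^2)_k=0$. Differentiating this, and using \eqref{E} and $g_{\bar r\bar l}\bar v^l=0$, we find
\[
E_{k\bar s}=-\bar v^l\,\dot\partial_{\bar s}E_{k\bar l}=0.
\]
Thus the right side of \eqref{E} vanishes identically. Contracting it with $\bar v^s$ and using \eqref{euler} gives
\begin{equation}\label{C}
g^{\bar ri}\,g_{ik}\,\overline{g_{rl}}=0.
\end{equation}

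Take $l=k$. Since $(g^{\bar ri})$ is positive definite, $g_{ik}=0$ for all $i,k$. Consequently $\dot\partial_kg_{i\bar j}=\dot\partial_{\bar j}g_{ik}=0$, and by conjugation $\dot\partial_{\bar k}g_{i\bar j}=0$. So $(g_{i\bar j})$ is a constant positive definite matrix on the connected set $\mathbb C^n\setminus\{0\}$. By \eqref{center} and Euler's identities,
\[
D=\{z\in\mathbb C^n:\ g_{i\bar j}z^i\bar z^j<1\},
\]
which is a Hermitian ellipsoid.
\end{proof}

\end{document}
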